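\documentclass[a4paper,DIV=14]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,microtype,hyperref}

\setkomafont{title}{\normalfont\bfseries}
\setkomafont{section}{\normalfont\bfseries\LARGE}
\setkomafont{subparagraph}{\normalfont\bfseries}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TIME}{\mathsf{TIME}}
\newcommand{\GTIME}{\mathsf{GTIME}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\GEXP}{\mathsf{GEXP}}
\newcommand{\GR}{\mathsf{GR}}
\newcommand{\GALL}{\mathsf{GALL}}

\begin{document}

\title{A Time Hierarchy for Labeling Schemes via Incompressibility}
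\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract.}
We give a short proof that labeling schemes represent more graph classes
when their decoders are given more time. The proof places a small
incompressible matrix in an otherwise empty graph, and observes that a
quickly decodable labeling would compress it. This lowers the overhead in
Chandoo's hierarchy theorem from doubly exponential to singly exponential,
and so it also separates polynomial-time from exponential-time decoders.
We show that the theorem as originally stated fails for fast-growing time
bounds. For time bounds up to a triple exponential we determine exactly
when it holds.
\end{abstract}

\section{Introduction}
Imagine that you number the $N$ vertices of a rooted tree and write on each
vertex its own number and that of its parent. The tree itself can now be
thrown away. Two comparisons tell whether two vertices are adjacent, and
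they involve only what is written on these two vertices. This is an example
of a labeling scheme, a notion due to Muller \cite{muller} and to Kannan,
Naor and Rudich \cite{knr}. In general, each vertex receives a label of
$\Oh(\log N)$ bits, and a decoder, which is the same for the whole graph
class, maps two labels to the answer.

For trees the decoder has almost nothing to do. Are there graph classes for
which every decoder must be slow? Write $\mathsf{GA}$ for the set of graph
classes that have a scheme whose decoder lies in the complexity class
$\mathsf{A}$. Chandoo answered the question in \cite{ch16} by separating
$\GEXP$, $\mathsf{G2EXP}$, and so on. The hierarchy theorem of
\cite[Thm.~3.1]{ch18} asserts more generally that
\begin{equation}\label{eq:chandoo}
    \GTIME(t(n)) \subsetneq \GTIME\bigl(2^{2^n} \cdot t(n)\bigr)
\end{equation}
for all time-constructible $t$, where $n$ is the length of the decoder's
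input. Both papers use the same diagonalization, and we know of no other
proof. It enumerates the time-bounded decoders and uses a pairing function
with four prescribed properties to assign graph sizes to schemes. For each
size it then searches through all graphs and all their labelings for a
graph that the assigned scheme misses.

Our proof needs none of these steps. It rests on one observation: the
labels of $2k$ vertices, together with the decoder, form a program that
prints a $k \times k$ block of the adjacency matrix. For $k = (\log N)^2$
this program has $\Oh((\log N)^3)$ bits, whereas the block has
$(\log N)^4$. A block that no short and fast program prints therefore
defeats all fast schemes at once. Because the block is so small, finding
one costs only a factor of $2^{n^4}$. In particular we obtain
$\GP \subsetneq \GEXP$, which is left open in \cite{ch16,ch18}.

The statement \eqref{eq:chandoo} itself needs a correction, for \emph{it is
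false when $t(n) = 2^{2^n}$}. The larger bound is then $t(n+1)$. Doubling
all labels with dummy bits gives a decoder time $t(2n)$ for an input that
had length $n$, and so the two sides are equal. We prove
\eqref{eq:chandoo} for all time-constructible $t(n) = 2^{2^{o(n)}}$. More
generally, up to a triple exponential we prove it for exactly those $t$ for
which it is true. Above that level we obtain the same characterization if
the simulation bound used in \cite[Lem.~3.8]{ch18} is granted. With the
standard bound for multitape machines, some irregular functions $t$ above
that level remain undecided; see the end of Section~\ref{sec:gap}.

\subparagraph*{Related Work.}
Taking the first string that is incompressible within a time bound is a
classical device, see \cite{hartmanis}. Homer and Mocas \cite{hm} use
time-bounded Kolmogorov complexity to prove lower bounds against advice, and
labels can be regarded as advice. Keeping a hard object small so that it is
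cheap to find is familiar from Kannan's circuit lower bounds \cite{kannan}.
For distance labelings, Gavoille, Peleg, P\'erennes and Raz \cite{gppr}
construct graphs that have short labels, although no short labels can be
decoded quickly. As we recall it, their argument also encodes a
hard-to-compress string in a graph. As in \cite{ch16,ch18}, our class has
one graph for each power of two, and its decoder recomputes that graph. What
we add is the use of a polylogarithmic incompressible block in this setting,
and the analysis of when \eqref{eq:chandoo} holds.

\subparagraph*{Overview of the Paper.}
Section~\ref{sec:prelim} fixes the definitions and states the only result
that we import, the existence of an efficient universal machine.
Section~\ref{sec:hierarchy} contains the hierarchy theorem, whose entire
proof is Definition~\ref{def:class} and the two lemmas after it. In
Section~\ref{sec:gap} we apply it to \eqref{eq:chandoo}.
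Section~\ref{sec:final} lists some questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{General Notation.}
Time bounds are functions from $\N = \{1,2,\dots\}$ to itself. Logarithms
are binary and rounded up. We put $\exp^0(x) = x$ and
$\exp^{j+1}(x) = 2^{\exp^j(x)}$. Then $\exp^2(x)^2 = \exp^2(x+1)$, and
$\exp^j(x)^2 \leq \exp^j(2x)$ for $j,x \in \N$. We abbreviate
\[ \lambda(x) = x \log (2x). \]
On $\N$ this function is increasing and satisfies
$x \leq \lambda(x) \leq x^2$ and $\lambda(xy) \leq \lambda(x)\lambda(y)$.
A binary matrix is identified with the word that lists its rows.

\paragraph*{Complexity Classes.}
Machines are deterministic multitape Turing machines with binary input and
output. The class $\TIME(t)$ consists of the languages decidable in
$\Oh(t(n))$ steps, and $j\EXP = \bigcup_{d} \TIME(\exp^j(n^d))$, so that
$0\EXP = \mathsf{P}$. The decidable languages form $\mathsf{R}$, and all
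languages form $\mathsf{ALL}$.

As in \cite{ch18}, $t$ is \emph{time-constructible} if some machine takes
exactly $t(n)$ steps on all inputs of length $n$. A weaker property suffices
for us. We call $s$ \emph{constructible} if $s(n)$ can be computed in binary
from $1^n$ in $n^{\Oh(1)} s(n)$ steps. Counting steps shows that
time-constructible functions are constructible.

\begin{fact}[{\cite{hs}, see \cite[Thm.~1.9]{ab}}]\label{fact:universal}
    There is a machine $U$ such that every machine $M$ has a word $p_M$ and
    a constant $d_M$ with the following property. If $M$ outputs $z$ on
    input $w$ within $\tau \geq |w|$ steps, then $U$ outputs $z$ on input
    $p_M w$ within $d_M \lambda(\tau)$ steps.
\end{fact}

\paragraph*{Labeling Schemes.}
The next definition is that of \cite{ch18}, with the decoder written as a
language.

\begin{definition}
    A \emph{labeling scheme} $(L,c)$ consists of a language $L$, its
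    \emph{decoder}, and a number $c \in \N$. It \emph{represents} a graph
    class $\CC$ if every $G \in \CC$, say with $N$ vertices, has a labeling
    $\ell \colon V(G) \to \{0,1\}^{c \log N}$ such that
    \[ (u,v) \in E(G) \iff \ell(u)\ell(v) \in L
       \qquad \text{for all } u,v \in V(G). \]
    For a set of languages $\mathsf{A}$, the set $\mathsf{GA}$ consists of
    the graph classes represented by some scheme $(L,c)$ with
    $L \in \mathsf{A}$.
\end{definition}

\section{Hierarchy via Incompressibility}
\label{sec:hierarchy}

\begin{theorem}\label{thm:main}
    For every constructible function $s$ there is a class $\CC_s$ of
    undirected bipartite graphs with the following two properties.
    \begin{enumerate}
        \item $\CC_s \notin \GTIME(t)$ whenever $t$ is such that, for each
        $c \in \N$, infinitely many even $n$ satisfy
        $\lambda(t(cn)) \leq s(n)$.
        \item $\CC_s \in \GTIME(2^{n^4} s(n))$.
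    \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
    Let $t$ be time-constructible and $t^*(n) = \max_{i \leq n^2} t(i)$.
    Then $\GTIME(t) \subsetneq \GTIME\bigl(2^{n^4} \lambda(t^*(n))\bigr)$.
\end{corollary}
\begin{proof}
    Take $s(n) = \lambda(t^*(n))$, and note that $t(cn) \leq t^*(n)$ for
    $n \geq c$.
\end{proof}

\begin{corollary}\label{cor:chain}
    $\GP \subsetneq \GEXP \subsetneq \mathsf{G2EXP} \subsetneq \dots
    \subsetneq \GR \subsetneq \GALL$.
\end{corollary}
\begin{proof}
    Let $j \geq 0$ and $s = \exp^{j+1}$. For all $c,d \in \N$ and large $n$
    we have $\lambda(\exp^j((cn)^d)) \leq s(n)$, so
    $\CC_s \notin \mathsf{G}j\EXP$. On the other hand,
    $2^{n^4}s(n) \leq \exp^{j+1}(2n^4)$, so
    $\CC_s \in \mathsf{G}(j+1)\EXP$. The last separation is shown at the
    end of this section.
\end{proof}

We prove the theorem by defining $\CC_s$ and checking its two properties in
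turn. The definition mentions neither labeling schemes nor $t$.

\begin{definition}\label{def:class}
    Let $m \geq 7$ and $k = m^2$, so that $2k \leq 2^m$. There are
    $2^{m^4}$ binary $k \times k$ matrices, but only $2^{m^4}-1$ words of
    length less than $m^4$. Hence some matrix is not output by $U$ within
    $2^m s(2m)$ steps on any of these words. Let $A_m$ be the
    lexicographically first such matrix.

    The graph $G_m$ has the vertices $0,\dots,2^m-1$. Its edges are the
    pairs $\{i,k+j\}$ with $0 \leq i,j < k$ and $A_m(i,j) = 1$. The class
    $\CC_s$ consists of $G_7, G_8, \dots$, up to isomorphism.
\end{definition}

\begin{lemma}\label{lem:lower}
    If $t$ is as in part 1 of Theorem~\ref{thm:main}, then
    $\CC_s \notin \GTIME(t)$.
\end{lemma}
\begin{proof}
    Suppose that $(L,c)$ represents $\CC_s$ and $L \in \TIME(t)$. Take a
    labeling $\ell$ of $G_m$. Its labels have $cm$ bits, so the word
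    $w_m = \ell(0)\ell(1)\cdots\ell(2k-1)$ has length $2cm^3$.

    Let $M$ be the machine that infers $m$ from the length of its input,
    cuts the input into $2k$ labels, and prints for all $0 \leq i,j < k$
    whether $\ell(i)\ell(k+j) \in L$. This machine does not depend on $m$.
    On input $w_m$ it prints $A_m$ in $m^{\Oh(1)} t(2cm)$ steps. By
    Fact~\ref{fact:universal}, $U$ prints $A_m$ in
    $m^{\Oh(1)} \lambda(t(2cm))$ steps on the input $p_M w_m$, which has
    length $2cm^3 + \Oh(1)$.

    By assumption there are arbitrarily large $m$ with
    $\lambda(t(2cm)) \leq s(2m)$. For a large such $m$ the input is shorter
    than $m^4$ and the time is at most $2^m s(2m)$. This contradicts the
    choice of $A_m$.
\end{proof}

\begin{lemma}\label{lem:upper}
    If $s$ is constructible, then $\CC_s \in \GTIME(2^{n^4} s(n))$.
\end{lemma}
\begin{proof}
    Label each vertex of $G_m$ by its $m$-bit numeral. On an input of length
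    $n = 2m$ with $m \geq 7$, the decoder computes $s(n)$, finds $A_m$, and
    looks up whether the two vertices are adjacent. It rejects inputs of
    other lengths.

    To find $A_m$, it compares each $k \times k$ matrix with the output of
    $U$ on each word shorter than $m^4$, using a binary counter to stop $U$
    after $2^m s(n)$ steps. These are fewer than $2^{2m^4}$ runs, each
    costing $\Oh(2^m s(n))$ steps. The total time is
    $\Oh(2^{3m^4} s(n))$, and $3m^4 \leq n^4$.
\end{proof}

This proves Theorem~\ref{thm:main}. To separate $\GR$ from $\GALL$, remove
the time limit from Definition~\ref{def:class}. The numerals still give a
labeling scheme for the resulting class. The proof of Lemma~\ref{lem:lower},
read without its time estimates, now excludes every decidable $L$.

\section{The Doubly Exponential Gap}
\label{sec:gap}
We return to \eqref{eq:chandoo}. A scheme may choose the constant in its
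label length, and so it can trade time $t(n)$ for time $t(cn)$. The proof of
\cite[Lem.~3.9]{ch18} overlooks this: it charges $t(2m)$ for a call to a
decoder whose two labels have $zm$ bits each. The next theorem shows that,
up to a triple exponential, this trade is the only way in which
\eqref{eq:chandoo} can fail.

\begin{theorem}\label{thm:gap}
    Let $t$ be time-constructible and $T(n) = \exp^2(n) \cdot t(n)$.
    Consider the condition
    \begin{equation}\tag{$\star$}\label{eq:star}
        \text{for each $c \in \N$, infinitely many even $n$ satisfy }
        t(cn) < T(n).
    \end{equation}
    \begin{enumerate}
        \item If \eqref{eq:star} fails, then $\GTIME(t) = \GTIME(T)$.
        \item If \eqref{eq:star} holds and $t(n) \leq \exp^3(n-3)$ for all
        large $n$, then $\GTIME(t) \subsetneq \GTIME(T)$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    The inclusion $\GTIME(t) \subseteq \GTIME(T)$ holds since $t \leq T$.

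    1. Let $c$ be such that $T(n) \leq t(cn)$ for all large even $n$. Then
    $t$ is unbounded. It follows that $t(n) \geq n$ for all $n$, because a
    machine that halts on $1^n$ in fewer than $n$ steps behaves identically
    on all longer strings of ones. Given a scheme $(L,a)$ with
    $L \in \TIME(T)$, put
    \[ L' = \{\, xx'yy' \mid xy \in L,\ |x| = |y|,\
                 |x'| = |y'| = (c-1)|x| \,\}. \]
    By appending zeros to all labels we see that $(L',ac)$ represents every
    class that $(L,a)$ does. An input of length $n$ is rejected in linear
    time unless $2c$ divides $n$. In that case $n/c$ is even, and membership
    in $L'$ is decided in $\Oh(n + T(n/c)) = \Oh(t(n))$ steps.

    2. The function $s(n) = \exp^2(n-1)\, t(n)$ is constructible, and
    $2^{n^4}s(n) = \Oh(T(n))$. Thus $\CC_s \in \GTIME(T)$. Suppose that
    $\CC_s \in \GTIME(t)$. By Theorem~\ref{thm:main} there is a $c$ such
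    that $s(n) < \lambda(t(cn))$ for all large even $n$.

    Write $e(n) = \exp^2(n-2)$, so that $s = e^2 t$ and $T = e^4 t$. For
    large $n$ the bound on $t$ gives
    \[ \log(2e(n)t(n)) \leq 1 + 2^{n-2} + \exp^2(n-3) \leq e(n), \]
    and hence
    \begin{equation}\label{eq:log}
        \lambda(e(n)t(n)) \leq s(n).
    \end{equation}
    Since $\lambda$ is increasing, we get $e(n)t(n) < t(cn)$ for all large
    even $n$. Applying this at $n$, $cn$, $c^2n$ and $c^3n$ yields
    $T(n) = e(n)^4 t(n) < t(c^4 n)$ for all large even $n$, contrary to
    \eqref{eq:star}.
\end{proof}

\begin{corollary}
    The strict inclusion \eqref{eq:chandoo} holds for every
    time-constructible $t(n) \leq \exp^2(o(n))$. For $t = \exp^j$ with
    $j \geq 2$ its two sides are equal.
\end{corollary}
\begin{proof}
    In the first case $t(cn) < \exp^2(n) \leq T(n)$ for each $c$ and all
    large $n$, so part 2 applies. In the second case
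    $T(n) \leq t(n)^2 \leq t(2n)$, so part 1 applies.
\end{proof}

The bound on $t$ in part 2 is used only in \eqref{eq:log}, where it absorbs
the logarithm of Fact~\ref{fact:universal}. In \cite[Lem.~3.8]{ch18}
clocked simulation is taken to cost a factor polynomial in the input length,
with no logarithm of the running time. In any machine model with this
property our proofs hold with $\lambda(x) = x$, and \eqref{eq:log} is
trivial. Then \eqref{eq:chandoo} is equivalent to \eqref{eq:star} for
\emph{every} time-constructible $t$.

For multitape machines we do not settle all functions that satisfy
\eqref{eq:star} and exceed $\exp^3(n-3)$ infinitely often. Examples are
enormous step functions with longer and longer plateaus. For them
\eqref{eq:chandoo} would imply $\TIME(t) \neq \TIME(T)$, even if
$T(n) \leq t(n) \log\log t(n)$. This gap is smaller than the logarithmic one
in the classical time hierarchy theorem. Corollary~\ref{cor:all} applies to
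these functions as it does to all others.

\section{Summary and Open Questions}
\label{sec:final}
A labeling is a compressed description of every sufficiently large block of
the adjacency matrix, and one incompressible block of polylogarithmic size
is enough for a time hierarchy. The result is close to optimal. By padding,
time $t(cn)$ gives nothing beyond time $t(n)$ when $t(n) \geq n$. By
Theorem~\ref{thm:main}, time $2^{n^4}s(n)$ does give more as soon as $s$ is
constructible and eventually dominates each of the functions
$\lambda(t(cn))$.

Can the factor $2^{n^4}$ be lowered to $2^{\Oh(n)}$, or to a polynomial? Our
choice $k = m^2$ was made for readability. However, the argument needs $k/m$
to be unbounded, so an exhaustive search for the block cannot get down to
$2^{\Oh(n^2)}$.

Our classes, like those of \cite{ch16,ch18}, are not hereditary. Hatami and
Hatami \cite{hh} found hereditary classes with $2^{\Oh(N \log N)}$ graphs on
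$N$ vertices that lie outside $\GALL$. Their result does not say whether
decoding time matters for hereditary classes that do have a scheme. Is there
a hereditary class in $\GEXP$ that is not in $\GP$?

\end{document}
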